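# Polyad breaking on a dense set of couplings for two interacting Morse oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the two interacting Morse oscillators that connect the stretching modes of H₂O and CO₂, fidelity, entropy and Poincaré sections have indicated numerically that the polyad is broken in an intermediate range of couplings. It is proved here that the breaking extends over the whole path and down to arbitrarily low energy. The proof rests on a congruence modulo a prime ℓ for the strength of the ℓ:2k resonance, which shows that a dense set of resonances have non-zero strength. For all but countably many couplings, no analytic constant of motion independent of the energy exists in any neighbourhood of the equilibrium, and island chains appear at a dense set of low energies. Each of these resonances also produces a quantum avoided crossing, whose gap, fidelity and entropy are obtained in the limit of deep wells.

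## Introduction

Vibrational spectra are usually assigned on the assumption that a weighted sum of quanta, the polyad, is conserved [1]. For the stretches of a symmetric triatomic molecule, the normal mode polyad is $P_N=\nu_1+\nu_3$. An effective Hamiltonian that preserves it is built by removing the other interactions order by order.

When the bonds are weakly coupled, it is more natural to count the quanta in each bond, which gives the local polyad $P_L$ [2]. Two interacting Morse oscillators contain both regimes, and their classical resonances have long served to interpret the local-to-normal mode transition [3].

Bermúdez-Montaña, Lemus and Castaños [4] followed this model along a line of parameters joining H₂O to CO₂. For three excited states they found that fidelity and entropy change abruptly in an intermediate range. There the Poincaré sections become chaotic, while at both ends they look regular. Later work has refined the criteria of locality [5] and applied fidelity and entanglement to other vibrational problems [6]. These studies are numerical or use truncated Hamiltonians. They leave open whether an exact polyad, suitably dressed, survives at low energy or near the ends of the line.

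General theory does not answer this question. Normalizing transformations, and even normal forms, diverge generically [7,8], but a given family of molecules need not be generic. The dichotomy of Pérez-Marco [9] gives divergence in a family only when one divergent member is known. The methods of Ziglin and of Kozlov and Treshchev [10] concern integrals defined far into the complex phase space, or polynomial in the momenta. No finite-order computation can decide the matter either, since at a non-resonant equilibrium every finite Taylor expansion is shared with an integrable Hamiltonian (see [11] for a global version).

In this work we prove that infinitely many resonance strengths of the Morse model are non-zero, and we derive the consequences for the three tools of ref. [4]. To our knowledge, this is the first proof that the model has no exact polyad at low energy.

Several ideas are borrowed. Obstructing integrals by dense resonances goes back to Poincaré and Siegel [7]. Analytic dependence on a parameter is used for resonant tori in [12]. Reduction modulo a prime is a familiar device in polynomial dynamics [13], and the link between resonances and avoided crossings is classical [14]. The new ingredient is the congruence (6).

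We first introduce the parameters, then state the three results, and then prove them in the same order. The last section discusses their scope.

## Relevant parameters involved in the polyad breaking

With energies in units of twice the well depth, the Hamiltonian of ref. [4] is

$$H=\tfrac12(p_1^2+p_2^2)+x_g\,p_1p_2+\tfrac12(y_1^2+y_2^2)+x_f\,y_1y_2,\qquad y_j=1-e^{-q_j}.\tag{1}$$

Here $|x_g|,|x_f|<1$ and $[q_j,p_j]=2i/\kappa$, where $\kappa$ is the Morse depth parameter. Put $Q=(q_1+q_2)/2$ and $x=(q_1-q_2)/2$. After a common rescaling of the conjugate momenta, $H=2(1+x_f)K$ with

$$K=\tfrac12(p_Q^2+b\,p_x^2)+U,\qquad 2U=(1-e^{-Q}\cosh x)^2+\eta\,e^{-2Q}\sinh^2x,\tag{2}$$

where

$$b=\frac{1-x_g}{1+x_g},\qquad \eta=\frac{1-x_f}{1+x_f},\qquad \rho=\sqrt{b\eta},\qquad h=\frac1\kappa\sqrt{\frac{1+x_g}{1+x_f}}.$$

The number $\rho$ is the ratio of the antisymmetric to the symmetric harmonic frequency, and $h$ is the effective Planck constant. We also write $s=1+\eta$. The plane $x=p_x=0$ is invariant and carries the symmetric stretch.

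By a *path* we mean a line $x_g=t$, $x_f=\alpha t+\alpha_0$ with $|\alpha|+|\alpha_0|<1$, where either $\alpha=0$ or both $\alpha$ and $\alpha_0$ are rational. Along a path

$$\eta=\frac{m_1+m_2b}{m_3+m_4b}\tag{3}$$

with positive constants $m_j$, which may be taken to be integers when $\alpha\ne0$. It follows that $d\rho/db>0$, so $\rho'(t)\neq0$.

We consider the range $\rho>1/2$. The line of ref. [4], from $(x_g,x_f)=(-0.015,-0.012)$ to $(-0.571,0.047)$, lies on a path, and along it $\rho$ runs from about $1.03$ to $1.83$.

Introduce the amplitudes

$$a_1=\frac{Q+ip_Q}{\sqrt2},\qquad a_3=\frac{\sqrt{\eta/\rho}\,x+i\sqrt{\rho/\eta}\,p_x}{\sqrt2},$$

and the actions $I_j=|a_j|^2$. Let $\ell$ be an odd prime, $1\le k<\ell$ and $N=\ell+2k$. At the point of the path where $\rho=\ell/2k$, the Birkhoff normal form is

$$K=I_1+\rho I_3+Z(I_1,I_3)+C\,(a_1^{\ell}\bar a_3^{2k}+\bar a_1^{\ell}a_3^{2k})+O_{N+1}.\tag{4}$$

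Here $Z$ is a polynomial of order at least two in the actions, $O_{N+1}$ denotes terms of degree greater than $N$, and $C$ is real by time reversal. The resonant term exchanges $\ell$ symmetric quanta for $2k$ antisymmetric ones, so it changes the polyad. We call the resonance *active* if $C\ne0$.

Finally, an *exact polyad* is any function, analytic in some neighbourhood of the equilibrium, that Poisson-commutes with $K$ and is functionally independent of it. This includes every convergent dressing of $P_L$ or $P_N$.

## Polyad breaking along the local-to-normal mode transition

**a) Resonance strengths.** Define

$$\Omega=-2^{1+\ell/2}\Big(\frac{2\eta}{\rho}\Big)^kC,\qquad \lambda(w)=\sqrt{\frac{1+w}{1+sw}}=\sum_{n\ge0}c_n(\eta)\,w^n.\tag{5}$$

The $c_n$ are polynomials in $\eta$ whose denominators are powers of 2.

**Theorem 1.** *(i) Let $\mathcal O\subset\mathbb R$ be a local ring in which $\eta$ is a unit and whose maximal ideal $\mathfrak m$ contains $\ell$. Then $\Omega\in\mathcal O$ and*

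$$\Omega\equiv-2\,c_k(\eta)\pmod{\mathfrak m}.\tag{6}$$

*(ii) Fix a path and a compact interval in $\rho>1/2$. For all sufficiently large primes $\ell$, whenever $\ell/2k$ and $\ell/(2k+2)$ both lie in the interval, at least one of these two resonances is active. In particular, the active resonances are dense.*

For rational $\eta$ with numerator and denominator prime to $\ell$, eq. (6) is an ordinary congruence between fractions modulo $\ell$.

**b) Poincaré sections.** Write $\varepsilon=2K$ for the energy.

**Theorem 2.** *On every path, for all but countably many $t$ with $\rho(t)>1/2$:*

*(i) there is no exact polyad;*

*(ii) there is an interval $(0,\varepsilon_0)$ containing a dense set of energies at which an island chain, formed by an elliptic and a hyperbolic periodic orbit, branches off the symmetric stretch.*

Thus the formal series $P_N+\cdots$ of canonical perturbation theory diverges at these couplings. Exceptions cannot be ruled out altogether, since $x_g=x_f=0$ is integrable.

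**c) Fidelity and entropy.** Let $t_0$ be an active resonance and let $\kappa\to\infty$. As in ref. [4], $\kappa$ may vary along the path by a fixed smooth positive factor. Energies are measured in units of the symmetric quantum, so they are the eigenvalues of $\hat K/h$. With all parameters evaluated at $t_0$, put

$$\Delta=2|C|\sqrt{\ell!\,(2k)!}\;h^{N/2-1}.\tag{7}$$

**Theorem 3.** *There is a point $t_c=t_0+O(h)$ with the following property. Let $t=t_c+\Delta\cot\chi/(2k\rho'(t_0))$, with $\chi$ in a compact subset of $(0,\pi)$. The two levels near the harmonic energy of $|\nu_1,\nu_3\rangle=|\ell,0\rangle$ are separated by $(\Delta/\sin\chi)\,[1+O(h^{1/2})]$. Up to $O(h^{1/2})$ in norm, their eigenstates are*

$$\begin{aligned}\Psi_-&=\cos\tfrac\chi2\,|\ell,0\rangle-\operatorname{sgn}(C)\sin\tfrac\chi2\,|0,2k\rangle,\\ \Psi_+&=\sin\tfrac\chi2\,|\ell,0\rangle+\operatorname{sgn}(C)\cos\tfrac\chi2\,|0,2k\rangle.\end{aligned}\tag{8}$$

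*For either state, the fidelity between the points $\chi$ and $\chi'$ and the entanglement entropy between the normal modes satisfy*

$$F\to\cos^2\frac{\chi-\chi'}2,\qquad S\to-\cos^2\tfrac\chi2\ln\cos^2\tfrac\chi2-\sin^2\tfrac\chi2\ln\sin^2\tfrac\chi2.\tag{9}$$

*The entropy between the two bonds converges to that of the vectors (8).*

The fidelity therefore drops within a window of width of order $\kappa^{1-N/2}$, at whose centre $S$ reaches $\ln2$. Across the window the two states interchange their bond entropies, as observed at the crossings in ref. [4].

At the centre, each state has equal weights in an odd and an even polyad. This holds for $P_L$ as well as $P_N$, because in the harmonic limit both $(-1)^{P_L}$ and $(-1)^{P_N}$ are the inversion of the displacements.

## Analysis of the results

### a) Resonance strengths

*Hamilton–Jacobi form of $C$.* Let $W(Q,x)$ be a formal series, even in $x$, with quadratic part $Q^2/2-\eta x^2/2\rho$. Set

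$$\mathcal E[W]=W_Q^2+bW_x^2-2U=-2K(Q,x,-iW_Q,-iW_x).$$

For $j+2n\ge3$, the coefficient of $Q^jx^{2n}$ in $\mathcal E$ is $2(j-2n\rho)$ times the corresponding coefficient of $W$, plus terms involving coefficients of lower degree and of order at most $2n$ in $x$. For $n\le k$, the factor $j-2n\rho$ vanishes only at $(j,n)=(\ell,k)$. We can therefore solve recursively to obtain

$$\mathcal E[W]\equiv\Omega\,Q^\ell x^{2k}\pmod{Q^{\ell+1}x^{2k},\ x^{2k+2}},\tag{10}$$

with a uniquely determined constant on the right.

To see that this constant is the $\Omega$ of eq. (5), consider the complex Lagrangian plane $\bar a_1=a_3=0$ in the normal form variables. On it both actions vanish, so $K=Ca_1^\ell\bar a_3^{2k}+O_{N+1}$. To leading order, $a_1=\sqrt2\,Q$ and $\bar a_3=\sqrt{2\eta/\rho}\,x$ there. In the original variables the plane is a graph $p=-i\nabla W$, with $W$ of the above type. This $W$ solves the recursion through degree $N$, with the constant (5).

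*Adapted variables.* Put

$$w=\sinh^2x,\qquad \zeta=1-e^{-Q}\frac{1+sw}{\sqrt{1+w}}.$$

Then $2U=\lambda^2\zeta^2+\eta w/(1+sw)$. Since $Q=\zeta+O(\zeta^2,w)$, eq. (10) keeps its form with $(Q,x^2)$ replaced by $(\zeta,w)$.

Define $V(w)$ by $V(0)=0$ and $V'=[4(1+w)(1+sw)]^{-1/2}$, and write

$$W=-\frac\eta\rho V(w)+\frac{\sigma_0(w)}\rho+\sum_{j\ge1}\frac{\sigma_j(w)}{j}\,\zeta^j,\qquad \sigma_j=\sum_n\sigma_{jn}w^n.$$

The quadratic part of $W$ fixes $\sigma_{00}=\sigma_{01}=\sigma_{10}=0$ and $\sigma_{20}=1$. With $g=s/(1+sw)-1/(2+2w)$, introduce

$$A=(1-\zeta)\sum_{j\ge1}\sigma_j\zeta^{j-1},\qquad B=\sigma_0'+\sum_{j\ge1}\frac\rho j\,\sigma_j'\zeta^j-\rho gA.$$

The chain rule gives $W_Q=A$ and $\rho W_x=2\sinh x\cosh x\,(B-\eta V')$. Using $b=\rho^2/\eta$, we find

$$\mathcal E=A^2-\lambda^2\zeta^2-4w\lambda B+\frac4\eta\,w(1+w)B^2.\tag{11}$$

*Integrality.* Consider the finite set

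$$\mathcal I=\{(j,n):\ n\le k,\ j+n\le\ell+k\}.$$

Neither $A$ nor $B$ has a constant term. Hence, for $j+2n\ge3$, the coefficient of $\zeta^jw^n$ in (11) is $d_{jn}\sigma_{jn}$ plus a polynomial in those $\sigma_{j'n'}$ with

$$j'+2n'<j+2n,\qquad n'\le n,\qquad j'+n'\le j+n.$$

The divisors are

$$d_{0n}=-4n,\qquad d_{jn}=2\Big(1-\frac{\ell n}{kj}\Big)\quad(j\ge1).$$

So the equations indexed by $\mathcal I$ involve only unknowns indexed by $\mathcal I$.

These equations have coefficients in $\mathcal O$. Indeed, integers prime to $\ell$ are units, and $j<2\ell$ on $\mathcal I$, so that $\rho/j=\ell/2kj\in\mathcal O$. The divisors are also units, with one exception:

- for $j=0$ we have $2\le n\le k<\ell$;
- for $j\ne0,\ell$ we have $d_{jn}\equiv2$;
- for $j=\ell$ we have $d_{\ell n}=2(k-n)/k$, which is a unit unless $n=k$.

The unknown $\sigma_{\ell k}$ enters none of the equations indexed by $\mathcal I$. By induction, all the other unknowns and $\Omega$ lie in $\mathcal O$. Moreover, their residues modulo $\mathfrak m$ are uniquely determined by the reduced equations. It thus suffices to exhibit one solution modulo $\mathfrak m$.

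*Solution modulo $\mathfrak m$.* For $j<2\ell$ we have $\rho/j\equiv0$, except that $\rho/\ell=1/2k$. Consequently $B\equiv\sigma_0'+\sigma_\ell'\zeta^\ell/2k$ up to terms in $\zeta^{2\ell}$. Take

$$\sigma_0=\sigma_1=0,\qquad \sigma_j=\lambda\ \ (2\le j<\ell),\qquad \sigma_j=\lambda+\varphi\ \ (j\ge\ell),$$

with

$$\varphi=\sum_{n=1}^{k-1}\frac{n\,c_n}{k-n}\,w^n.$$

The sum defining $A$ telescopes to $A=\lambda\zeta+\varphi\zeta^{\ell-1}$. The terms $\varphi^2\zeta^{2\ell-2}$ and $wB^2$ contain only monomials with $j+n\ge2\ell$, which lie outside $\mathcal I$. On $\mathcal I$ we are left with

$$\mathcal E\equiv2\lambda\Big[\varphi-\frac wk(\lambda+\varphi)'\Big]\zeta^\ell\equiv-2c_k\,w^k\zeta^\ell.$$

The last step holds because the bracket equals $-c_kw^k+O(w^{k+1})$ and $\lambda(0)=1$. This proves Theorem 1(i).

*Consecutive resonances.* The equation $2(1+w)(1+sw)\lambda'=-\eta\lambda$ gives $c_1=-\eta/2$ and

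$$2(n+1)c_{n+1}+[2(1+s)n+\eta]\,c_n+2s(n-1)c_{n-1}=0.\tag{12}$$

Suppose that $\eta$ and $s$ are units and that $k+1<\ell$. If $c_k\equiv c_{k+1}\equiv0$, running (12) downwards gives $c_1\equiv0$, which is false. To prove (ii), it remains to choose rings in which the residue of $\eta$ does not depend on $k$.

If $\alpha=0$, then $\eta$ is constant. For transcendental $\eta$, localize $\mathbb Z[\eta]$ at $(\ell)$. For algebraic $\eta$, localize the integers of $\mathbb Q(\eta)$ at a prime above $\ell$. In both cases $\eta$ and $s$ are units for all large $\ell$.

If $\alpha\ne0$, eq. (3) turns the resonance condition into

$$4k^2b\,(m_1+m_2b)=\ell^2(m_3+m_4b).\tag{13}$$

Take $\ell$ larger than $m_1+m_2+m_3+m_4$. There are three cases.

- If $b$ is irrational, (13) is its minimal equation. Its leading coefficient is prime to $\ell$, and it has the root $0$ modulo $\ell$. So $b\mapsto0$ defines a homomorphism $\mathbb Z_{(\ell)}[b]\to\mathbb F_\ell$, and we localize at its kernel.
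- If $b=n_1/n_2$ in lowest terms and $\ell\mid n_1$, we take $\mathcal O=\mathbb Z_{(\ell)}$.
- If $b=n_1/n_2$ in lowest terms and $\ell\nmid n_1$, clearing denominators in (13) shows that $n_1\mid m_3$. Since $b$ stays in a compact subset of $(0,\infty)$, only finitely many such $b$ exist. Each determines $\ell$, so this case does not occur for large $\ell$.

For large $\ell$ we therefore have $b\equiv0$ and $\eta\equiv m_1/m_3$ in $\mathbb F_\ell$, independently of $k$, with $\eta$ and $s$ units. Equations (6) and (12) now give (ii). ∎

*An example.* The resonance $\rho=3/2$ lies on the H₂O–CO₂ line, near $x_g=-0.41$. Write $W=\sum_n W_n(Q)x^{2n}$ and $y=1-e^{-Q}$. Then $W_0'=y$, and the equation for $W_1$ is

$$2yW_1'+4bW_1^2=s(1-y)^2-(1-y).\tag{14}$$

It gives

$$W_1=-\frac\eta3+\frac{2b+9}{8b}\,y+\frac{(2b+3)^2}{32b}\,y^2+\cdots,$$

and at order $y^3$ the obstruction is

$$\Omega=\frac{(2b+3)^2(2b+5)}{32b}=\frac{(3+2\eta)^2(9+10\eta)}{64\eta^2}.$$

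Modulo 3 this equals $\eta=-2c_1$, in agreement with (6). The gap (7) between $|3,0\rangle$ and $|0,2\rangle$ is $\Delta=\sqrt{3/2}\,(2b+3)^2(2b+5)\,h^{3/2}/96$.

### b) Poincaré sections

*Shear and twist.* Assume $2\rho\notin\mathbb Z$. With $X=x/\sqrt b$ and $\gamma=\rho^2+b/2$, the cubic and quartic terms of $U$ are

$$-\tfrac12Q^3-\gamma QX^2+\tfrac7{24}Q^4+\big(\rho^2+\tfrac34b\big)Q^2X^2+\tfrac1{24}b(4\rho^2+3b)X^4.$$

Second-order averaging gives $Z=-\tfrac12I_1^2+Z_{13}I_1I_3+Z_{33}I_3^2+\cdots$, with

$$Z_{13}=-\frac\rho2-\frac{2\gamma^2}{\rho(4\rho^2-1)},\qquad Z_{33}=\frac{b(4\rho^2+3b)}{16\rho^2}-\frac{\gamma^2(8\rho^2-3)}{4\rho^2(4\rho^2-1)}.$$

Let $\theta$ be the rotation number on the Poincaré section, that is, the ratio of the two nonlinear frequencies. As $\varepsilon\to0$, its derivative along the symmetric stretch and its derivative with respect to $I_3$ at fixed energy tend to

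$$\frac{Z_{13}+\rho}2=-\frac{\rho^2+4\rho^2b+b^2}{4\rho(4\rho^2-1)}<0\tag{15}$$

and

$$2Z_{33}-2\rho Z_{13}-\rho^2=\frac{b(4\rho^2+3b)}{8\rho^2}+\frac{3\gamma^2}{2\rho^2(4\rho^2-1)}>0,\tag{16}$$

respectively. Both signs hold throughout $\rho>1/2$.

*A return map that is regular at zero energy.* Fix a compact interval $T$ of the path on which $2\rho\notin\mathbb Z$, and a small radius $r$. On the level $2K=\varepsilon$ take

$$p_Q=-i\,(2U+bp_x^2-\varepsilon)^{1/2},$$

with the branch close to $-i(1-e^{-Q})$. Use $Q$ as a complex time and integrate the equations for $(x,p_x)$ once clockwise around $|Q|=r$.

This defines an odd, area-preserving germ $\Phi$ on the section $Q=r$. It is holomorphic in $(\varepsilon,t)$ near $\{0\}\times T$, because $p_Q$ does not vanish on the circle.

For small $\varepsilon>0$, the part of the curve $p_Q^2+(1-e^{-Q})^2=\varepsilon$ over $|Q|\le r$ is an annulus. In it, the lifted circle is homotopic to the real symmetric orbit. Hence $\Phi$ is holomorphically conjugate to the Poincaré map of that orbit.

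The multipliers are $\mu^{\pm1}$, where $\mu=e^{2\pi i\theta(\varepsilon,t)}$ and $\theta(0,t)=\rho(t)$. They are distinct, so we can choose linear coordinates, holomorphic in the parameters, in which

$$\Phi(u,v)=(\mu u+\cdots,\ \mu^{-1}v+\cdots).$$

A formal invariant curve $v=\beta(u)=\beta_3u^3+\beta_5u^5+\cdots$ must satisfy

$$(\mu^n-\mu^{-1})\,\beta_n=R_n,\tag{17}$$

where $R_n$ is a polynomial in the earlier $\beta$'s and the Taylor coefficients of $\Phi$.

Let $\theta=\ell/2k$ with $k\ge3$. The divisors with $n<2k-1$ are then non-zero, so $R=R_{2k-1}$ is holomorphic near this resonance. It vanishes exactly when the invariant curve exists through order $2k-1$. Equivalently, it vanishes exactly when the resonant coefficient in the normal form of $\Phi$ does. This property is invariant under conjugacy.

*The value of $R$ at zero energy.* We claim that $R\neq0$ at $\varepsilon=0$ if the resonance is active. The Riccati equation (14) linearizes to an equation with a regular singular point at $Q=0$ and exponents $\pm\rho$, so $W_1$ converges near $Q=0$. For $2\le n\le k$, the equation for $W_n$ is linear:

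$$2yW_n'+8nbW_1W_n=\text{terms built from }U\text{ and }W_1,\dots,W_{n-1}.$$

Its homogeneous solutions behave as $Q^{2n\rho}$. For $n<k$ this exponent is not an integer, and $W_n$ converges. For $n=k$ the exponent is $\ell$. By (10) and variation of constants, a solution is then a holomorphic function plus

$$-\tfrac12\,\Omega\,Q^\ell\,[1+O(Q)]\ln Q.$$

At $\varepsilon=0$ we may shrink $r$ into the disc of convergence, since this only conjugates $\Phi$. The flow transports the curve $p_x=-iW_x$, which is tangent to the $u$ axis, modulo $x^{2k+1}$. After one turn, the logarithm changes this curve by a non-zero multiple of $\Omega\,x^{2k-1}$. This proves the claim.

*The exceptional set.* Let $T_0$ be a compact interval in the interior of $T$. By (15) and $\rho'\ne0$, we can choose $\varepsilon_1>0$, independent of $\ell$ and $k$, with two properties:

- $\partial_\varepsilon\theta$ and $\partial_t\theta$ do not vanish on $[0,\varepsilon_1]\times T$;
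- every level curve of $\theta$ that meets $[0,\varepsilon_1]\times T_0$ is an analytic graph $t=t(\varepsilon)\in T$ over all of $[0,\varepsilon_1]$.

On the graph of an active resonance, $R$ is analytic and non-zero at $\varepsilon=0$. It therefore has finitely many zeros, and we discard the corresponding values of $t$.

We do this for every active resonance, for all sufficiently small radii $r=1/n$, and for countably many intervals $T_0$ covering the points with $2\rho\notin\mathbb Z$. We also discard the values of $t$ for which $\rho$ is rational. Only countably many values are removed in all.

Fix any remaining $t$. The function $\theta(\cdot,t)$ is strictly monotone, and the active resonances are dense by Theorem 1. Hence:

$$\text{the energies with }\theta=\ell/2k,\ k\ge3\text{ and }R\ne0\text{ are dense in }(0,\varepsilon_1).\tag{18}$$

*Absence of an exact polyad.* Suppose that one exists, and take $r$ and $\varepsilon$ so small that the lifted circle lies in its complex domain. Restrict it to the section and subtract its value at $u=v=0$. This gives a holomorphic invariant $\mathcal P(\varepsilon,u,v)$ of $\Phi$. It is not identically zero, for otherwise the polyad would be a function of $K$ on an open set.

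When $\theta$ is irrational, $\Phi$ has a formal Birkhoff normal form [15], and every formal invariant is a series in the product of the two normal coordinates. One of these coordinates vanishes on $v=\beta(u)$. By continuity in $\varepsilon$,

$$\mathcal P=f(\varepsilon)\,(uv)^m+O_{2m+1}$$

for some $m\ge1$ and some holomorphic $f\not\equiv0$. For irrational $\theta$, the series $\mathcal P$ is divisible by $(v-\beta(u))^m$, so $\partial_v^{m-1}\mathcal P$ vanishes on the invariant curve. Substituting $v=uz$ gives

$$u^{-m-1}\,(\partial_v^{m-1}\mathcal P)(\varepsilon,u,uz)=m!\,f(\varepsilon)\,z+O(u).\tag{19}$$

The zeros of $f$ are isolated, so (18) provides a resonant energy $\varepsilon_*$ at which $f\ne0$ and $R\ne0$. By the implicit function theorem, (19) has a root $z(\varepsilon,u)$ holomorphic near $(\varepsilon_*,0)$, and this is also its only formal root with $z(\varepsilon,0)=0$. Hence $\beta=uz$ whenever $\theta$ is irrational.

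In particular, $\beta_{2k-1}$ remains bounded as $\varepsilon\to\varepsilon_*$ through such energies. Since $\mu^{2k}\to1$, eq. (17) forces $R(\varepsilon_*)=0$. This contradiction proves Theorem 2(i).

*Island chains.* We use Meyer's theorem [16]. Suppose that the multiplier of a fixed point, in a family of area-preserving maps, crosses a primitive root of unity of order at least five with non-zero speed. If the twist and the leading resonant coefficient are both non-zero, then an elliptic and a hyperbolic orbit of that period branch off.

Here the order is $2k\ge6$, and the speed is non-zero by (15). Since $\rho$ is irrational, $K$ can be normalized to any finite order while preserving the plane $x=p_x=0$. The twist thus tends to the value (16) and is non-zero at small energy. Together with (18), this proves (ii). ∎

### c) Fidelity and entropy

Rescale the coordinates by $\sqrt h$. Then $\hat K/h$ is a harmonic oscillator plus a series in which $h^{n/2}$ multiplies a polynomial of degree $n+2$.

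Apply the quantum Birkhoff normalization [17] through order $h^{N/2-1}$, removing only the monomials that are non-resonant at $t_0$. Their divisors stay away from zero for $t$ near $t_0$, so all coefficients are smooth in $t$.

A resonant monomial that is not diagonal in $\nu_1,\nu_3$ has degree at least $N$. Such a term therefore first occurs at order $h^{N/2-1}$, and it does so with its classical coefficient.

At $t_0$, the only states with the harmonic energy of $|\ell,0\rangle$ are $|\ell,0\rangle$ and $|0,2k\rangle$, because $\ell$ and $2k$ are coprime. On their span the normal form is a $2\times2$ matrix $M$. For $t-t_0=O(h)$,

$$M_{12}=\tfrac12\operatorname{sgn}(C)\,\Delta\,[1+O(h)],\qquad M_{22}-M_{11}=2k\rho(t)-\ell+O(h),$$

and the last estimate may be differentiated in $t$. Define $t_c$ as the zero of $M_{22}-M_{11}$. Then $t_c=t_0+O(h)$, and $M_{22}-M_{11}=\Delta\cot\chi\,[1+O(h)]$.

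Apply the truncated normalizing series to the two harmonic states, and cut off at a fixed distance from the equilibrium. Gaussian decay makes the cutoff error exponentially small. We obtain two functions that are orthonormal, and on which $\hat K/h$ acts as $M$, both up to $O(h^{(N-1)/2})$.

The potential $U$ has a single non-degenerate zero and is bounded away from zero at infinity. For such potentials, each low eigenvalue of $\hat K/h$ converges to the corresponding harmonic eigenvalue, counted with multiplicity [18]. Exactly two eigenvalues therefore approach the level considered, and the rest of the spectrum stays a fixed distance away.

Projecting our two functions on the corresponding eigenspace shows that $\hat K/h$ is represented there by $M+O(h^{1/2}\Delta)$. Diagonalizing this matrix gives the stated gap and the states (8). The fidelity in (9) follows by taking overlaps.

For the entropies we need a bound on the mean number of quanta. An eigenfunction $\Psi$ of $\hat K$ with eigenvalue $E=O(h)$ has $\langle p_Q^2+p_x^2\rangle=O(h)$. For a bounded Lipschitz weight $\phi$, integration by parts gives

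$$\int(U-E)\,\phi^2|\Psi|^2\le\frac{h^2}2\int(\phi_Q^2+b\,\phi_x^2)\,|\Psi|^2.$$

Take $\phi=\min(\sqrt{Q^2+x^2},L)$ and let $L\to\infty$. Since $U-E\ge h$ outside a disc of radius $O(\sqrt h)$, we obtain $\langle Q^2+x^2\rangle=O(h)$.

The mean number of quanta is thus bounded in each normal mode and in each bond. On oscillator states with bounded mean number, the von Neumann entropy is continuous in trace norm [19]. Both entropies consequently converge to those of the vectors (8). For the normal modes, (8) is already a Schmidt decomposition, which gives (9). ∎

## Conclusions

Polyad breaking in two interacting Morse oscillators is not confined to an intermediate region between H₂O and CO₂. Active resonances are dense along the whole line, and outside a countable set of couplings no exact polyad exists, however low the energy. The same holds at every fixed $x_f$ as $x_g$ varies with $\rho>1/2$.

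The three tools of ref. [4] are governed by one coefficient $C$. Its non-vanishing produces the island chains of the Poincaré sections. Its size fixes the gap of the avoided crossing and the width of the features in fidelity and entropy. High-order resonances enter with high powers of $1/\kappa$, which is consistent with the usefulness of approximate polyads and with the regular appearance of the sections at the ends of the line.

The proof does not identify the countable exceptional set, so Theorem 2 does not decide an individual pair of couplings. It establishes non-integrability and island chains, but not positive topological entropy. Theorem 3 holds for each fixed resonance as $\kappa\to\infty$, and no uniformity in the order of the resonance is claimed.
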